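\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\b}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title{\bf\Large A short proof of the normality of extremal eigenvectors\\ of sparse random matrices}
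\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Huang and Wang proved that the non-trivial edge eigenvectors of a sparse random matrix, such as the adjacency matrix of $\b G(N,p)$ with $N^{-1+o(1)}\le p\le 1/2$, are asymptotically jointly Gaussian. We give a short proof of this theorem, under the same hypotheses and with a polynomial error. From random matrix theory it uses only the entrywise local law and a rough norm bound. In particular it needs neither rigidity nor edge universality. The argument has two ingredients. Changing the sign of one row reduces statements about arbitrary directions to statements about coordinates, and gives the isotropic local law without a bootstrap. Deleting one row turns a coordinate of an edge eigenvector into a sum of independent variables, and gives the required bound on eigenvalue gaps.
\end{abstract}

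\section{Introduction}

Throughout, $\tau\in(0,1/2]$ is a constant. We work with the ensemble of \cite{HHW}, which goes back to \cite{EKYY}.

\begin{definition}[Sparse matrix]\label{def:sparse}
Let $N^\tau\le q\le N^{1/2}$ and $\tau q\le f\le q/\tau$. Let $H$ be a real symmetric $N\times N$ matrix such that
\begin{enumerate}
\item[(i)] the variables $H_{ij}$, $i\le j$, are independent;
\item[(ii)] $\E H_{ij}=0$ and $\E H_{ij}^2=(1+O(\delta_{ij}))/N$;
\item[(iii)] $\E|H_{ij}|^s=O_s(N^{-1}q^{2-s})$ for each fixed $s\ge3$.
\end{enumerate}
With $\b e:=N^{-1/2}(1,\dots,1)^T$, we put $A:=H+f\b e\b e^T$.
\end{definition}

The basic example of $A$ is the normalized adjacency matrix of the Erd\H os--R\'enyi graph $\b G(N,p)$, for which $q=\sqrt{Np}$. Its bulk eigenvectors were shown to be Gaussian by Bourgade, Huang and Yau \cite{BHY}. The edge was settled by He, Huang and Wang \cite{HHW}, and we know of no other proof of their result. The purpose of this paper is to give a simpler one.

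We write $\lambda_1\ge\dots\ge\lambda_N$ and $\b u_1,\dots,\b u_N$ for the eigenvalues and orthonormal eigenvectors of $H$. Those of $A$ are $\lambda^A_a$ and $\b u^A_a$. Part (i) of the following theorem is \cite[Theorem 1.2]{HHW}.

\begin{theorem}[Normality of edge eigenvectors]\label{thm:main}
Fix $k\ge1$ and $T>0$, and set $\eps:=9^{-k-1}\tau$. Let $\b z_1,\dots,\b z_k$ be independent standard Gaussian vectors in $\R^N$.

(i) Uniformly in $t_a\in[-T,T]$ and in deterministic unit vectors $\b v_a,\b w_a\perp\b e$,
\[
\E\exp\Big(\sum_{a=1}^k\ii t_aN\ip{\b v_a}{\b u^A_{a+1}}\ip{\b w_a}{\b u^A_{a+1}}\Big)
=\E\exp\Big(\sum_{a=1}^k\ii t_a\ip{\b v_a}{\b z_a}\ip{\b w_a}{\b z_a}\Big)+O(N^{-\eps}).
\]

(ii) With $\b u_a$ in place of $\b u^A_{a+1}$, the same holds for all deterministic unit vectors $\b v_a,\b w_a$.
\end{theorem}

\begin{remark}
The proof in \cite{HHW} relies on the construction of a random spectral edge for $H$, and on optimal rigidity and edge universality around it \cite{Lee,HY}. We use none of these. Our only random matrix input is Proposition \ref{prop:input}, which is taken from \cite{EKYY}.
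\end{remark}

Like \cite{HHW}, we need an isotropic local law, and we reprove it as well. For fixed $c\in(0,1)$ let
\[
\b D_c:=\{z=E+\ii\eta:|E|\le3,\ N^{-1+c}\le\eta\le1\},\qquad \Psi(z):=q^{-1/3}+(N\eta)^{-1/2}.
\]
Let $m$ be the Stieltjes transform of the semicircle law. The notation $\prec$ is recalled at the end of this section. The next result is \cite[Theorem 1.4]{HHW}, with $(N\eta)^{-1/3}$ improved to $(N\eta)^{-1/2}$.

\begin{theorem}[Isotropic local law]\label{thm:iso}
Let $\b x,\b y,\b v,\b w$ be deterministic unit vectors with $\b v,\b w\perp\b e$. Simultaneously for all $z\in\b D_c$, we have
\begin{equation}\label{isoH}
\ip{\b x}{(H-z)^{-1}\b y}-m(z)\ip{\b x}{\b y}\prec\Psi(z)
\end{equation}
and
\begin{equation}\label{isoA}
\begin{gathered}
\ip{\b v}{(A-z)^{-1}\b w}-m(z)\ip{\b v}{\b w}\prec\Psi(z),\\
\ip{\b e}{(A-z)^{-1}\b e}-f^{-1}\prec f^{-2},\qquad \ip{\b e}{(A-z)^{-1}\b v}\prec f^{-1}\Psi(z).
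\end{gathered}
\end{equation}
\end{theorem}

For Wigner matrices the isotropic law is due to Knowles and Yin \cite{KYiso}. In the sparse case, the key observation of \cite{HHW} is that the dangerous terms of a cumulant expansion contain an index that occurs an odd number of times, and that further expansions preserve this property. Related arguments appear in \cite{HKmeso,SX}. In \cite{HHW} the observation is implemented for four classes of Green function monomials, three of them inside a bootstrap in $\eta$.

We keep the parity idea but derive it from a symmetry. Suppose that a function $\Phi(H)$ changes sign when row and column $i$ are multiplied by $-1$. If the entries had symmetric laws, $\E\Phi$ would vanish. In general, flipping the entries of the row one at a time leaves only the odd derivatives $\partial_{ij}^s\Phi$ with $s\ge3$, of total weight $O(1/q)$. These are odd with respect to row $j$, so the step can be repeated. The outcome is Lemma \ref{lem:parity}, which makes no reference to Green functions. We apply it once for Theorem \ref{thm:iso} and once, directly to eigenvectors, for Theorem \ref{thm:main}. Exact symmetries have been used before to pass from coordinates to general directions: signs and permutations in \cite[Section 4]{TVvec}, and permutations in \cite[Section 8]{BKY} and \cite{BHY,HeK}. Definition \ref{def:sparse} provides neither symmetry.

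\begin{corollary}\label{cor:deloc}
For every deterministic unit vector $\b x$ we have $\max_b|\ip{\b x}{\b u_b}|\prec N^{-1/2}$.
\end{corollary}

It remains to understand a single coordinate. Let $\b u_a^{(i)}$ be the $a$th eigenvector of the minor of $H$ without row and column $i$. At the edge,
\[
\b u_a(i)\approx\pm\sum_{j\ne i}H_{ij}\b u_a^{(i)}(j),
\]
and the central limit theorem applies to the right-hand side. Huang and Rudelson \cite{HR} conditioned on a minor in this way to study the signs of edge eigenvectors of dense graphs, taking level repulsion as an input. The approximation only requires the top gaps to be slightly larger than $N^{-1}$, far below their true size $N^{-2/3}$. We obtain this weak bound from the normalization $\sum_i\b u_a(i)^2=1$: a smaller gap would make the coordinates too large on average (Lemma \ref{lem:gap}). The starting point of that argument, interlacing combined with anticoncentration, is the one used in \cite{NTV,LL} to exclude gaps much smaller than $N^{-1}$. Finally, the coordinates are summed by Stein's leave-one-out argument \cite{Stein}. As in \cite{HHW}, we end with a differential equation for the characteristic function.

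\subsection*{Other related results}
Eigenvector universality for Wigner matrices was proved by comparison in \cite{KYvec,TVvec} and by the eigenvector moment flow in \cite{BY}. Recent work on Wigner-type ensembles includes quantitative versions \cite{BL}, order statistics of edge eigenvectors \cite{BBS}, and an approach through operator limits \cite{Kwak}. Edge eigenvectors of random regular graphs are treated in \cite{HHY}. The paper \cite{HHW} also contains results on bulk eigenvectors, on the edge eigenvalues of $A$, and on quantum ergodicity for Wigner matrices, which we do not revisit.

\subsection*{Organization}
Section \ref{sec:pre} collects the inputs. Theorem \ref{thm:iso} is proved in Section \ref{sec:iso}. Section \ref{sec:app} uses it to bound the gaps and to compare the eigenvectors of $H$ with those of its minors and of $A$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

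\subsection*{Conventions}
Quantities not called fixed or constant may depend on $N$. An event has \emph{very high probability} if its complement has probability $O_D(N^{-D})$ for every fixed $D$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for every fixed $\delta>0$, we have $|X|\le N^\delta Y$ with very high probability, uniformly in all parameters. Such a bound holds \emph{on} an event $\Omega$ if it holds for $\b 1_\Omega X$. We set $\|X\|_p:=(\E|X|^p)^{1/p}$. If $Y$ is deterministic, $X\prec Y$ and $\|X\|_{2p}\le N^{O(1)}Y$, then $\|X\|_p\prec Y$. We use this without comment, as the crude moment bound is always evident.

\section{Preliminaries}\label{sec:pre}

Let $\b e_1,\dots,\b e_N$ be the standard basis. For a matrix $M$ put $M_{\b x\b y}:=\ip{\b x}{M\b y}$ and $\underline M:=N^{-1}\tr M$; a subscript $i$ stands for $\b e_i$. We denote by $\X$ a deterministic set of $O(N)$ unit vectors that contains $\b e,\b e_1,\dots,\b e_N$. By a union bound, our estimates hold for all vectors of $\X$ at once.

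Let $G\equiv G(z):=(H-z)^{-1}$. For $i\ne j$, let $\partial_{ij}$ be the derivative with respect to $H$ in the direction $\b e_i\b e_j^T+\b e_j\b e_i^T$, so that
\begin{equation}\label{diff}
\partial_{ij}G_{\b x\b y}=-G_{\b xi}G_{j\b y}-G_{\b xj}G_{i\b y}.
\end{equation}
For $\im z>0$ and any function $g$ on the spectrum, the spectral theorem and Cauchy--Schwarz give
\begin{equation}\label{compare}
|g(\lambda_b)|\le\frac{K\im z}{|\lambda_b-z|^2}\ \text{ for all }b
\quad\Longrightarrow\quad
|g(H)_{\b x\b y}|\le K\sqrt{\im G_{\b x\b x}(z)\im G_{\b y\b y}(z)}.
\end{equation}
The formula $m(z)=(-z+\sqrt{z^2-4})/2$ shows that on $\b D_c$
\begin{equation}\label{msc}
C^{-1}\le|m|\le1,\qquad |m+1|\le C|z-2|^{1/2},\qquad \im m\ge C^{-1}\sqrt{2-E}\quad\text{if }0\le E\le2.
\end{equation}

\begin{proposition}[{\cite[Theorem 2.8 and Lemma 4.3]{EKYY}}]\label{prop:input}
Uniformly in $z\in\b D_c$,
\begin{equation}\label{entry}
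\max_{i,j}|G_{ij}(z)-m(z)\delta_{ij}|\prec q^{-1}+(N\eta)^{-1/2}.
\end{equation}
Moreover, $\|H\|\le2+N^{-\tau/3}$ with very high probability.
\end{proposition}

\begin{remark}
In \cite{EKYY} the constant in condition (iii) has the form $C^s$, the diagonal variances equal $1/N$, and the norm bound reads $2+N^{o(1)}q^{-1/2}$. The passage to Definition \ref{def:sparse} is standard, and is also made in \cite{HHW}. Since $\|H_{ij}\|_s=O_s(1/q)$, we have $H_{ij}\prec1/q$, and truncation at $N^\delta/q$ produces constants $C^s$ with $qN^{-\delta}$ in place of $q$. The diagonal changes the norm by $O_\prec(1/q)$. For \eqref{entry} with general diagonal variances, see \cite[Proposition 2.5 and Remark 2.7]{HKedge}.
\end{remark}

\begin{corollary}\label{cor:edge}
For fixed $k$, we have $\max_{a\le k}|\lambda_a-2|\le2N^{-\tau/3}$ with very high probability.
\end{corollary}

\begin{proof}
Only the lower bound on $\lambda_k$ is in question. Take $z=2-N^{-\tau/3}+\ii N^{-\tau}$. If $\lambda_k<2-2N^{-\tau/3}$, then $\im\underline G\le kN^{\tau-1}+N^{-\tau/3}$. But \eqref{msc} and \eqref{entry} give $\im\underline G\ge C^{-1}N^{-\tau/6}-O_\prec(N^{-\tau/2})$.
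\end{proof}

Flipping entries one at a time leads to the following matrices.

\begin{definition}
A \emph{variant} of $H$ is a matrix $V=(\theta_{ij}H_{ij})$, where the numbers $\theta_{ij}=\theta_{ji}\in[-1,1]$ are deterministic and all but $d$ of them equal $\pm1$. An estimate holds \emph{for all variants} if, for each fixed $d$, it holds uniformly in $\theta$.
\end{definition}

\begin{lemma}\label{lem:variant}
For all variants, \eqref{entry} holds for the Green function of $V$, and $\|V\|\le3$ with very high probability.
\end{lemma}

\begin{proof}
Write $V=V'+\Delta$, where $V'$ has all $\theta_{ij}=\pm1$ and $\Delta$ has at most $d$ nonzero entries, each $O_\prec(1/q)$. The matrix $V'$ satisfies Definition \ref{def:sparse} with the same constants as $H$, which gives the norm bound. Let $G,G'$ be the Green functions of $V,V'$, and let $\Lambda:=\max_{i,j}|G_{ij}-G'_{ij}|$. From $G-G'=-G'\Delta G$ we get $\Lambda\le O_\prec(1/q)(1+\Lambda)$, so $\Lambda\prec1/q$.
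\end{proof}

We shall use the central limit theorem in the following form.

\begin{lemma}\label{lem:clt}
Fix $k$ and $p\ge3$. Let $\b y_1,\dots,\b y_k$ be deterministic orthonormal vectors with $\b y_a(i)=0$ and $\sqrt N\|\b y_a\|_\infty/q\le\kappa\le1$. Define $\zeta\in\R^k$ by $\zeta_a:=\sqrt N\sum_jH_{ij}\b y_a(j)$.

(i) We have $\|\zeta_a\|_p=O(1)$ and $\P(|\zeta_a|\le s)=O(s+\kappa)$ for all $s>0$.

(ii) If $\phi\in C^2(\R^k)$ and $|\nabla^2\phi(x)|\le K(1+|x|)^p$, then $\E[\zeta_a\phi(\zeta)-\partial_a\phi(\zeta)]=O(K\kappa)$.
\end{lemma}

\begin{proof}
We have $\zeta=\sum_jh_j$ with independent centred vectors $h_j:=\sqrt NH_{ij}(\b y_a(j))_{a\le k}$. They satisfy $\sum_j\E h_jh_j^T=I$ and $\sum_j\E|h_j|^n=O_n(\kappa)$ for $n\ge3$. Part (i) thus follows from the Rosenthal and Berry--Esseen inequalities. For (ii), expand $\phi(\zeta)$ and $\partial_b\phi(\zeta)$ around $\zeta-h_j$, which is independent of $h_j$ and has bounded moments. This gives
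\[
\E h_j(a)\phi(\zeta)=\sum_b\E[h_j(a)h_j(b)]\,\E\partial_b\phi(\zeta)+O\big(K\E|h_j|^3+K\E|h_j|^{p+3}\big),
\]
and we sum over $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}

Let $D_i:=I-2\b e_i\b e_i^T$ and $\sigma_i(M):=D_iMD_i$. Thus $\sigma_i$ changes the sign of the off-diagonal entries in row and column $i$. For a finite list $\alpha$ of pairs $\{i,j\}$ with $i\ne j$, let $|\alpha|$ be its length and $\partial^\alpha$ the product of the corresponding $\partial_{ij}$.

\begin{definition}
Let $\Phi$ be a smooth complex function on the real symmetric matrices, and let $L\ge1$ and $K\ge0$ be deterministic. We write $\Phi=\cO_L(K)$ if, for each fixed $n\ge0$, we have $\|(\partial^\alpha\Phi)(V)\|_2\prec KL^n$ for all variants $V$, uniformly in $|\alpha|=n$.
\end{definition}

The next lemma is our main tool. Its proof is postponed to Section \ref{sec:parity}.

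\begin{lemma}[Parity]\label{lem:parity}
Suppose that $\rho:=L^3/q\le N^{-\delta}$ for some fixed $\delta>0$. Let $S\subset\{1,\dots,N\}$ have bounded size, and let $\Phi=\cO_L(1)$ satisfy
\[
\Phi\circ\sigma_j=-\Phi\quad\text{for }j\in S,\qquad
\Phi\circ\sigma_j-\Phi=\cO_L(\eps_j)\quad\text{uniformly for }j\notin S.
\]
Then, for all variants,
\[
\E\Phi(V)\prec\Big(\frac\rho N\Big)^{|S|/2}+\frac\rho N\sum_{j\notin S}\eps_j.
\]
\end{lemma}

\subsection{Proofs of \eqref{isoH}, \eqref{isoA} and Corollary \ref{cor:deloc}}\label{sec:isoproof}
We prove \eqref{isoH} for all variants, as this is needed in Section \ref{sec:main}. Let $z\in\b D_c$, fix $\delta\in(0,\tau/3)$, and set
\[
L:=\min\{N^{-\delta}q^{1/3},(N\eta)^{1/2}\},\qquad J:=L(G-mI).
\]
By Lemma \ref{lem:variant} and \eqref{diff}, at any variant we have $J_{ij}\prec1$, and $\partial^\alpha J_{ij}\prec L\le L^{|\alpha|}$ for $|\alpha|\ge1$. Hence, for fixed $p$,
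\[
\Phi:=J_{i_1j_1}\cdots J_{i_pj_p}\,\overline{J_{i_{p+1}j_{p+1}}\cdots J_{i_{2p}j_{2p}}}=\cO_L(1).
\]
Let $S$ be the set of values that occur an odd number of times among the $4p$ indices. Since $J\circ\sigma_j=D_jJD_j$, Lemma \ref{lem:parity} applies with all $\eps_j=0$. It gives $\E\Phi(V)\prec N^{-|S|/2}$.

Now expand $\E|J_{\b x\b y}|^{2p}=\sum\prod_l\b x(i_l)\b y(j_l)\,\E\Phi(V)$, and group the terms by the partition of the $4p$ positions that records which indices coincide. Suppose that the partition has $s$ singletons, so that $|S|\ge s$. In the sum of $\prod_l|\b x(i_l)\b y(j_l)|$, a singleton contributes a factor at most $N^{1/2}$ and any larger block a factor at most $1$. Each partition therefore contributes $O_\prec(1)$, and $\E|J_{\b x\b y}|^{2p}\prec1$. As $p$ and $\delta$ are arbitrary, Markov's inequality proves \eqref{isoH} at the point $z$. Both $G$ and $m$ are $N^2$-Lipschitz on $\b D_c$, so a union bound over an $N^{-3}$-net makes the estimate simultaneous in $z$.

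By \eqref{isoH} and \eqref{msc}, $|1+fG_{\b e\b e}|\ge f/C$ with very high probability. The Sherman--Morrison formula shows that the three entries of $(A-z)^{-1}$ in \eqref{isoA} equal
\[
G_{\b v\b w}-\frac{fG_{\b v\b e}G_{\b e\b w}}{1+fG_{\b e\b e}},\qquad
\frac1f-\frac1{f(1+fG_{\b e\b e})},\qquad
\frac{G_{\b e\b v}}{1+fG_{\b e\b e}},
\]
and \eqref{isoA} follows. Corollary \ref{cor:deloc} follows from $\ip{\b x}{\b u_b}^2\le\eta\im G_{\b x\b x}(\lambda_b+\ii\eta)$, with $\eta=N^{-1+c}$ and $c$ arbitrarily small.

\subsection{Proof of Lemma \ref{lem:parity}}\label{sec:parity}
We may assume $S\ne\emptyset$. Put $\eps_j:=0$ for $j\in S$, $\bar\eps:=N^{-1}\sum_j\eps_j$, and $\Phi_\alpha:=L^{-|\alpha|}\partial^\alpha\Phi$. Let $S_\alpha$ be the symmetric difference of $S$ and all the pairs in $\alpha$. By the chain rule, $\partial^\alpha(\Phi\circ\sigma_i)$ equals $(\partial^\alpha\Phi)\circ\sigma_i$ times one factor $-1$ for each pair of $\alpha$ that contains $i$. Therefore
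\begin{equation}\label{odd}
\E\Phi_\alpha(V)+\E\Phi_\alpha(\sigma_iV)\prec\eps_i\qquad\text{for }i\in S_\alpha.
\end{equation}

To estimate the difference of these two expectations, we pass from $V$ to $\sigma_iV$ by flipping the entries $V_{ij}=V_{ji}$, $j\ne i$, one after another. Consider step $j$, and let $h:=V_{ij}$. Let $V^j(x)$ be the current matrix with this entry replaced by $x$, and put $\varphi(x):=\Phi_\alpha(V^j(x))$. The function $\varphi$ is independent of $h$, and $V^j(\nu h)$ is a variant for every $\nu\in[-1,1]$. For fixed $\ell$, Taylor's formula gives
\[
\E[\varphi(h)-\varphi(-h)]=2\sum_{s<\ell,\ s\text{ odd}}\frac{\E h^s}{s!}\,\E\varphi^{(s)}(0)
+O\Big(\|h^\ell\|_2\int_{-1}^1\|\varphi^{(\ell)}(\nu h)\|_2\,\dd\nu\Big).
\]
The remainder is $O_\prec((L/q)^\ell)=O_\prec(\rho^\ell)$. The term $s=1$ vanishes, and $L^s\E h^s=O(\rho/N)$ for $s\ge3$. Let $\alpha(j,s)$ be the list $\alpha$ with $s$ copies of $\{i,j\}$ appended. Summing over $j$ and adding \eqref{odd}, we find for $i\in S_\alpha$ that
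\begin{equation}\label{recursion}
|\E\Phi_\alpha(V)|\le\frac{C\rho}N\sum_{j\ne i}\ \sum_{3\le s<\ell,\ s\text{ odd}}\big|\E\Phi_{\alpha(j,s)}(V^j(0))\big|+O_\prec(\eps_i+N\rho^\ell).
\end{equation}
Since $s$ is odd, $S_{\alpha(j,s)}=S_\alpha\triangle\{i,j\}$.

We claim that for each fixed $n\ge0$, all $\alpha$ of any fixed length, all variants $V$ and all $i\in S_\alpha$,
\begin{equation}\label{claim}
\E\Phi_\alpha(V)\prec(\rho/N)^{|S_\alpha|/2}+\eps_i+\rho\bar\eps+\rho^n.
\end{equation}
For $n=0$ this follows from $\Phi=\cO_L(1)$. Assume it for $n$, and use \eqref{recursion} with $\ell$ so large that $N\rho^\ell\le\rho^{n+1}$.

If $j\notin S_\alpha$, then $S_{\alpha(j,s)}$ contains $j$ and has the same size as $S_\alpha$. We apply \eqref{claim} with $j$ in the role of $i$. Altogether these $j$ contribute $O_\prec\big(\rho(\rho/N)^{|S_\alpha|/2}+\rho\bar\eps+\rho^{n+1}\big)$.

If $j\in S_\alpha$, then $|S_{\alpha(j,s)}|=|S_\alpha|-2$, and
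\[
\E\Phi_{\alpha(j,s)}(V^j(0))\prec(\rho/N)^{|S_\alpha|/2-1}+N\bar\eps+\rho^n.
\]
Indeed, this is trivial when $|S_\alpha|=2$, and otherwise it follows from \eqref{claim} and $\max_l\eps_l\le N\bar\eps$. There are $O(1)$ such $j$, each with weight $O(\rho/N)$.

This proves \eqref{claim} for $n+1$. The lemma is the case where $\alpha$ is empty, $i\in S$, and $n$ is large.\qed

\section{Applications of Theorem \ref{thm:iso}}\label{sec:app}

From now on $k$ is fixed and $1\le a\le k$. Consider the minor of $H$ without row and column $i$. Let $\lambda^{(i)}_1\ge\lambda^{(i)}_2\ge\cdots$ be its eigenvalues. Let $\b u_1^{(i)},\b u_2^{(i)},\dots$ be orthonormal eigenvectors, chosen as measurable functions of the minor and extended to $\R^N$ by $\b u_a^{(i)}(i):=0$. Put
\begin{equation}\label{minor}
\zeta_a^{(i)}:=\sqrt N\sum_jH_{ij}\b u_a^{(i)}(j),\qquad\text{so that}\qquad
(H-\lambda_a^{(i)})\b u_a^{(i)}=N^{-1/2}\zeta_a^{(i)}\b e_i.
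\end{equation}
The minor is independent of row $i$, so $\E(\zeta_a^{(i)})^2=1$. After multiplication by $\sqrt{N/(N-1)}$, it satisfies Definition \ref{def:sparse} in dimension $N-1$, with parameter $\min\{q,\sqrt{N-1}\}$. By Corollary \ref{cor:deloc}, outside an event of negligible probability we may thus apply Lemma \ref{lem:clt} conditionally on the minor, with $\kappa=N^{-\tau/2}$. For $\b x\in\X$ we obtain
\begin{equation}\label{minorbounds}
\sqrt N\ip{\b x}{\b u_a^{(i)}}\prec1,\qquad \zeta_a^{(i)}\prec1,\qquad \P(|\zeta_a^{(i)}|\le s)=O(s+N^{-\tau/2}).
\end{equation}

The following lemma is where we use that $\lambda_a$ lies at the edge, through $m(2)=-1$.

\begin{lemma}\label{lem:R}
Fix $\gamma\in(0,\tau/3]$ and let $\eta:=N^{-1+\gamma}$. Define
\[
R_a(\mu):=\sum_{b:\,|\lambda_b-\lambda_a|\ge\eta}\frac{\b u_b\b u_b^T}{\lambda_b-\mu}.
\]
Simultaneously for $\mu\in[\lambda_a-\eta/2,\lambda_a]$ and $\b x,\b y\in\X$, we have
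\[
R_a(\mu)_{\b x\b y}=-\ip{\b x}{\b y}+O_\prec(N^{-\gamma/2}),\qquad \|R_a(\mu)\b x\|^2\prec\eta^{-1}.
\]
\end{lemma}

\begin{proof}
Let $z:=\lambda_a+\ii\eta$. By \eqref{isoH}, \eqref{msc} and Corollary \ref{cor:edge}, $G_{\b x\b y}(z)=-\ip{\b x}{\b y}+O_\prec(N^{-\gamma/2})$. In particular $\im G_{\b x\b x}(z)\prec N^{-\gamma/2}$. We have $|z-\mu|\le2\eta$. The indices $b$ in the sum satisfy $|\lambda_b-z|\le3|\lambda_b-\mu|$, and the others satisfy $|\lambda_b-z|\le2\eta$. Hence \eqref{compare} applies to $R_a(\mu)-G(z)$ with $K=6$, and to $R_a(\mu)^2$ with $K=9/\eta$.
\end{proof}

\subsection{The gaps at the edge}

\begin{lemma}\label{lem:gap}
Let $\gamma_a:=9^{-a}\tau/3$. Then $\P(\lambda_a-\lambda_{a+1}<N^{-1+\gamma_a})=O(N^{-\gamma_a})$.
\end{lemma}

\begin{proof}
We use induction on $a$, starting from the trivial case $a=0$ with $\lambda_0:=\infty$. Take $\gamma:=\gamma_{a-1}$ in Lemma \ref{lem:R}, and let
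\[
\Omega:=\{\lambda_{a-1}-\lambda_a\ge\eta\},\qquad B:=\Omega\cap\{\lambda_a-\lambda_{a+1}<N^{-1+\gamma/9}\}.
\]
Since $\P(\Omega^c)=O(N^{-\gamma})$, it suffices to show that $\P(B)\prec N^{-\gamma/8}$. We first check that on $\Omega$, for every $i$,
\begin{equation}\label{lower}
\sqrt N|\b u_a(i)|\ge|\zeta_a^{(i)}|\Big(-R_a(\lambda_a)_{ii}+\b 1_BN^{1-\gamma/9}\b u_{a+1}(i)^2\Big).
\end{equation}
We may assume $\zeta_a^{(i)}\ne0$. Write $\mu:=\lambda_a^{(i)}$ and $c_b:=\ip{\b u_b}{\b u_a^{(i)}}$. By \eqref{minor}, $(\lambda_b-\mu)c_b=N^{-1/2}\zeta_a^{(i)}\b u_b(i)$. In particular $\lambda_b\ne\mu$ whenever $\b u_b(i)\ne0$. Since $\sum_bc_b\b u_b(i)=\b u_a^{(i)}(i)=0$, we get
\[
\sqrt Nc_a\b u_a(i)=\zeta_a^{(i)}\sum_{b\ne a:\ \b u_b(i)\ne0}\frac{\b u_b(i)^2}{\mu-\lambda_b}.
\]
Interlacing gives $\lambda_{a+1}\le\mu\le\lambda_a$. So for the terms with $|\lambda_b-\lambda_a|\ge\eta$ we have $(\mu-\lambda_b)^{-1}\ge(\lambda_a-\lambda_b)^{-1}$, whether $b<a$ or $b>a$. These terms sum to at least $-R_a(\lambda_a)_{ii}$. On $\Omega$ the remaining terms have $b>a$ and are positive. On $B$ the index $a+1$ is of the latter kind, and $\mu-\lambda_{a+1}<N^{-1+\gamma/9}$. As $|c_a|\le1$, this proves \eqref{lower}.

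By Lemma \ref{lem:R}, $-R_a(\lambda_a)_{ii}=1+O_\prec(N^{-\gamma/2})$. We square \eqref{lower}, average over $i$, and use $\zeta_a^{(i)}\prec1$. The result is
\[
1\ge\frac{\b 1_\Omega}N\sum_i(\zeta_a^{(i)})^2+\b 1_BN^{-\gamma/9}U-O_\prec(N^{-\gamma/2}),\qquad
U:=\sum_i(\zeta_a^{(i)})^2\b u_{a+1}(i)^2.
\]
The first term on the right has expectation $1-O_\prec(N^{-\gamma})$. Hence $\E\b 1_BU\prec N^{\gamma/9-\gamma/2}$.

On the other hand, $U$ is rarely small. For any $s>0$,
\[
1=\sum_i\b u_{a+1}(i)^2\le s^{-2}U+\sum_i\b u_{a+1}(i)^2\,\b 1(|\zeta_a^{(i)}|\le s).
\]
Take $s:=N^{-\gamma/8}$. By Corollary \ref{cor:deloc} and \eqref{minorbounds}, the last sum has expectation $O_\prec(s)$. Multiplying by $\b 1_B$ and taking expectations, we find $\P(B)\prec N^{\gamma/4+\gamma/9-\gamma/2}+N^{-\gamma/8}\le2N^{-\gamma/8}$.
\end{proof}

For the rest of the paper we set $\gamma:=\gamma_k$ and $\eta:=N^{-1+\gamma}$. By Lemma \ref{lem:gap}, the event
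\begin{equation}\label{Xi}
\Xi:=\Big\{\min_{a\le k}(\lambda_a-\lambda_{a+1})\ge\eta\Big\}\qquad\text{satisfies}\qquad\P(\Xi^c)=O(N^{-\gamma}).
\end{equation}
On $\Xi$, the sum defining $R_a$ runs over all $b\ne a$.

\subsection{The eigenvectors of $A$ and of the minors}
Let $\xi_a:=\sqrt N\b u_a$. To leading order, adding $f\b e\b e^T$ removes the component of $\xi_a$ along $\b e$, and deleting row $i$ removes its component along $\b e_i$. Both facts come from the classical secular equation for a rank-one perturbation.

\begin{lemma}\label{lem:rankone}
There are random signs $\pm$, not depending on $\b y\in\X$, such that on $\Xi$
\begin{equation}\label{transferA}
\pm\sqrt N\ip{\b y}{\b u^A_{a+1}}=\ip{\b y}{\xi_a}-\ip{\b y}{\b e}\ip{\b e}{\xi_a}+O_\prec(N^{-\gamma/2})
\end{equation}
and
\begin{equation}\label{transferminor}
\pm\Big(\sqrt N\ip{\b y}{\b u_a^{(i)}},\ \zeta_a^{(i)}\Big)=\Big(\ip{\b y}{\xi_a}-\b y(i)\xi_a(i),\ \xi_a(i)\Big)+O_\prec(N^{-\gamma/2}).
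\end{equation}
\end{lemma}

\begin{proof}
Let $(\b x,\omega)$ be either $(\b e,1/f)$ or $(\b e_i,0)$. We work on the intersection of $\Xi$ with an event of very high probability. For $\mu\in[\lambda_a-\eta/2,\lambda_a]$, Lemma \ref{lem:R} gives
\[
s(\mu):=-\frac{\ip{\b x}{\b u_a}}{R_a(\mu)_{\b x\b x}+\omega}=\ip{\b x}{\b u_a}\big(1+O_\prec(N^{-\gamma/2})\big).
\]
By Corollary \ref{cor:deloc}, $0\le s(\mu)\ip{\b x}{\b u_a}<\eta/2$. The intermediate value theorem therefore yields $\mu_a$ in this interval with $\lambda_a-\mu_a=s(\mu_a)\ip{\b x}{\b u_a}$. Put $s:=s(\mu_a)$ and $\b p:=\b u_a+sR_a(\mu_a)\b x$. Since $(H-\mu_a)R_a(\mu_a)=I-\b u_a\b u_a^T$, we have
\[
(H-\mu_a)\b p=s\b x,\qquad \ip{\b x}{\b p}=-\omega s.
\]
In the first case this says that $A\b p=\mu_a\b p$. In the second it says that $\b p(i)=0$, that $\b p$ is an eigenvector of the minor with eigenvalue $\mu_a$, and that $\sum_jH_{ij}\b p(j)=s$.

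In each case we have found $k$ eigenvalues with $3\ge\mu_1>\dots>\mu_k>\lambda_{k+1}$. By interlacing, $\lambda^A_{k+2}\le\lambda_{k+1}$ and $\lambda^{(i)}_{k+1}\le\lambda_{k+1}$. Also $\lambda_1^A\ge f-\|H\|>3$. Hence $\mu_a$ is simple, and it equals $\lambda^A_{a+1}$ in the first case and $\lambda_a^{(i)}$ in the second. Thus $\b p/\|\b p\|$ is $\pm\b u^A_{a+1}$ or $\pm\b u_a^{(i)}$, respectively. Finally, Lemma \ref{lem:R} and $s\prec N^{-1/2}$ give
\[
\|\b p\|^2=1+O_\prec(N^{-\gamma}),\qquad
\ip{\b y}{\b p}=\ip{\b y}{\b u_a}-\ip{\b y}{\b x}\ip{\b x}{\b u_a}+O_\prec(N^{-1/2-\gamma/2}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Note that $\eps<\gamma/2$. Include $\b v_a,\b w_a$ in $\X$. Then \eqref{Xi}, \eqref{transferA} and Corollary \ref{cor:deloc} show that part (i) follows from part (ii), which we now prove.

The matrix $t_a(\b v_a\b w_a^T+\b w_a\b v_a^T)/2$ has rank at most two. We write it as $\sum_{r=2a-1}^{2a}\beta_r\b x_r\b x_r^T$, with $\b x_{2a-1},\b x_{2a}$ orthonormal and $|\beta_r|\le T$, and we include the $\b x_r$ in $\X$. Set $a(r):=\lceil r/2\rceil$ and
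\[
X_r:=\ip{\b x_r}{\xi_{a(r)}},\qquad Q(Y):=\sum_{r=1}^{2k}\beta_rY_r^2\quad(Y\in\R^{2k}),\qquad g(t):=\E\exp(\ii tQ(X)).
\]
If each $\xi_a$ is replaced by $\b z_a$, then $X$ becomes a standard Gaussian vector in $\R^{2k}$, and $g(t)$ becomes $g_0(t):=\prod_r(1-2\ii t\beta_r)^{-1/2}$. We have to compare $g(1)$ with $g_0(1)$.

Fix $r$, let $t\in[0,1]$, and write $a:=a(r)$ and $F(Y):=Y_r\exp(\ii tQ(Y))$. The main step is the approximate integration by parts formula
\begin{equation}\label{stein}
\E[X_rF(X)-\partial_rF(X)]\prec N^{-\gamma/2}.
\end{equation}

Let $\xi(i):=(\xi_b(i))_{b\le k}$. Let $M_i$ be the $2k\times k$ matrix with entries $(M_i)_{sb}:=\b x_s(i)\delta_{a(s)b}$, and let $\eps_i$ be its Hilbert--Schmidt norm. Then
\[
X=\sum_iM_i\xi(i),\qquad\sum_iM_iM_i^T=I,\qquad\sum_i\eps_i^2=2k,\qquad\sum_i\eps_i\le\sqrt{2kN}.
\]
We leave out one coordinate by setting $X^{[i]}:=X-M_i\xi(i)$. For $Y\in\R^{2k}$ and $\zeta\in\R^k$, define
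\[
\phi_i(Y,\zeta):=F(Y+M_i\zeta)-F(Y),\qquad W_i:=\zeta_a\phi_i-\partial_{\zeta_a}\phi_i.
\]
The relation $\sum_iM_iM_i^T=I$ gives $\sum_i\b x_r(i)\,\partial_{\zeta_a}\phi_i(X^{[i]},\xi(i))=\partial_rF(X)$. Hence
\begin{equation}\label{split}
X_rF(X)-\partial_rF(X)=\sum_i\b x_r(i)W_i(X^{[i]},\xi(i))+\sum_i\b x_r(i)\,\xi_a(i)F(X^{[i]}).
\end{equation}

Eigenvectors are not smooth where eigenvalues collide, so we insert a cutoff of the kind used by Tao and Vu \cite{TV}. Fix a smooth $\chi_0:[0,\infty]\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty]$, and put
\[
\Gamma:=\frac1{N^2}\sum_{b\le k}\sum_{l\ne b}\frac1{(\lambda_l-\lambda_b)^2}\in[0,\infty],\qquad\chi:=\chi_0(\Gamma).
\]
On $\Xi$, Lemma \ref{lem:R} gives $\Gamma=N^{-2}\sum_{b\le k}\sum_i\|R_b(\lambda_b)\b e_i\|^2\prec N^{-\gamma}$. Thus $\P(\chi\ne1)=O(N^{-\gamma})$. We shall show that, uniformly in $i$,
\begin{align}
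\E\chi W_i(X^{[i]},\xi(i))&\prec\eps_iN^{-\gamma/2},\label{leading}\\
\E\chi\,\xi_a(i)F(X^{[i]})&\prec(Nq)^{-1/2}.\label{error}
\end{align}

\subsection{The leading terms}
The function $\phi_i$ and each of its derivatives are bounded by $C\eps_i(1+|Y|+|\zeta|)^C$, and the same then holds for $W_i$. Moreover, for each $b$, the function $W_i$ is unchanged when $\zeta_b,Y_{2b-1},Y_{2b}$ all change sign. The signs in \eqref{transferminor} therefore play no role. Let $Y^{(i)}_s:=\sqrt N\ip{\b x_s}{\b u^{(i)}_{a(s)}}$. Each of $X^{[i]},\xi(i),Y^{(i)},\zeta^{(i)}$ is $O_\prec(1)$, so \eqref{Xi} and \eqref{transferminor} yield
\[
\E\chi W_i(X^{[i]},\xi(i))=\E W_i(Y^{(i)},\zeta^{(i)})+O_\prec(\eps_iN^{-\gamma/2}).
\]
The vector $Y^{(i)}$ depends only on the minor. We condition on the minor and apply Lemma \ref{lem:clt}(ii) to $\phi_i(Y^{(i)},\cdot)$. This gives $\E W_i(Y^{(i)},\zeta^{(i)})\prec\eps_iN^{-\tau/2}$, and \eqref{leading} follows.

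\subsection{The error terms}
We deduce \eqref{error} from Lemma \ref{lem:parity}. Regard $\Gamma$, $\chi$ and $P^b:=N\b u_b\b u_b^T$, $b\le k$, as functions of a symmetric matrix.

\begin{lemma}\label{lem:smooth}
Let $\Theta$ be $\Gamma$ or $P^b_{\b x\b y}$, where $b\le k$ and $\b x,\b y\in\X$. Then $\Theta$ is smooth on the open set $\{\Gamma<\infty\}$. For $\alpha$ of fixed length, $|\partial^\alpha\Theta|\le N^{O(1)}$ on $\{\Gamma\le1\}$, and $\b 1(\Gamma(V)\le1)\,\partial^\alpha\Theta(V)\prec1$ for all variants.
\end{lemma}

\begin{proof}
Where $\Gamma<\infty$, the top $k$ eigenvalues are simple, hence smooth. If $\mathcal C_b$ is a circle enclosing $\lambda_b$ and no other eigenvalue, then
\[
P^b_{\b x\b y}=-\frac N{2\pi\ii}\oint_{\mathcal C_b}G_{\b x\b y}(z)\,\dd z,\qquad
\Gamma=\sum_{b\le k}\frac N{2\pi\ii}\oint_{\mathcal C_b}\frac{\underline G(z)\,\dd z}{(Nz-N\lambda_b)^2},\qquad
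\partial_{ij}(N\lambda_b)=2P^b_{ij}.
\]
This proves smoothness. At a matrix with $\Gamma\le1$, take $\mathcal C_b$ with centre $\lambda_b$ and radius $1/(2N)$. Its distance from the spectrum is then $1/(2N)$. We differentiate under the integrals with the contours held fixed, using \eqref{diff}. This bounds $|\partial^\alpha\Theta|$ by a fixed polynomial in
\[
\Lambda:=\max_{b\le k}\ \max_{\b x,\b y\in\X}\ \sup_{z\in\mathcal C_b}|G_{\b x\b y}(z)|\le2N.
\]
It remains to show that $\Lambda\prec1$ at a variant, on the event $\Gamma(V)\le1$. Fix a small $c>0$, and let $z\in\mathcal C_b$ and $z':=\lambda_b+\ii N^{-1+c}$. Then $|z-z'|\le2\im z'$, and $|\lambda_l-z'|\le5N^c|\lambda_l-z|$ for all $l$. So \eqref{compare} applies at $z'$ to $G(z)-G(z')$, with $K=10N^c$. By \eqref{isoH}, which Section \ref{sec:isoproof} proves for all variants, we get $\Lambda\prec N^c$. Since $c$ is arbitrary, the proof is complete.
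\end{proof}

Let $\Phi:=\chi\,\xi_a(i)F(X^{[i]})$. For $j\ne i$ and $\nu\in[0,2]$, define
\[
\b y_s:=\b x_s-\b x_s(i)\b e_i-\nu\,\b x_s(j)\b e_j,\qquad
\Phi^\nu:=\chi\,P^a_{\b e_i\b y_r}\exp\Big(\ii t\sum_s\beta_sP^{a(s)}_{\b y_s\b y_s}\Big).
\]
Thanks to the cutoff, $\Phi^\nu$ is smooth on all symmetric matrices, and $\Phi^0=\Phi$. Since $\chi\circ\sigma_l=\chi$ and $P^b\circ\sigma_l=D_lP^bD_l$ for every $l$, we have
\[
\Phi\circ\sigma_i=-\Phi,\qquad\Phi\circ\sigma_j=\Phi^2.
\]
By bilinearity, each entry of $P^b$ appearing in $\Phi^\nu$ is a combination of $O(1)$ entries $P^b_{\b x\b y}$ with $\b x,\b y\in\X$. The coefficients are $O(1)$, and their $\nu$-derivatives are $O(\eps_j)$. The exponential has modulus one. Lemma \ref{lem:smooth} and the chain rule therefore give $\Phi=\cO_1(1)$ and $\partial_\nu\Phi^\nu=\cO_1(\eps_j)$, uniformly in $\nu$. Integrating over $\nu$ shows that $\Phi\circ\sigma_j-\Phi=\cO_1(\eps_j)$. Lemma \ref{lem:parity}, with $L=1$ and $S=\{i\}$, now yields
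\[
\E\Phi(H)\prec(Nq)^{-1/2}+(Nq)^{-1}\sqrt{2kN},
\]
which proves \eqref{error}.

\subsection{Conclusion}
Multiply \eqref{split} by $\chi$ and take expectations. As $|\b x_r(i)|\le\eps_i$, the bounds \eqref{leading} and \eqref{error} show that the result is $O_\prec(N^{-\gamma/2}+q^{-1/2})$. The left-hand side of \eqref{split} is $O_\prec(1)$, so removing $\chi$ from it costs $O_\prec(N^{-\gamma})$. This proves \eqref{stein}.

Written out, \eqref{stein} reads
\[
(1-2\ii t\beta_r)\,\E X_r^2\exp(\ii tQ(X))=g(t)+O_\prec(N^{-\gamma/2}).
\]
Since $|1-2\ii t\beta_r|\ge1$, we obtain, uniformly in $t\in[0,1]$,
\[
g'(t)=\sum_r\frac{\ii\beta_r}{1-2\ii t\beta_r}\,g(t)+O_\prec(N^{-\gamma/2})=\frac{g_0'(t)}{g_0(t)}\,g(t)+O_\prec(N^{-\gamma/2}).
\]
On $[0,1]$ we have $(1+2T)^{-k}\le|g_0|\le1$, so $(g/g_0)'\prec N^{-\gamma/2}$. Together with $g(0)=g_0(0)=1$, this gives $g(1)=g_0(1)+O(N^{-\eps})$. Theorem \ref{thm:main} is proved.\qed

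\end{document}
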